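\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Trek Separation and Hidden Variables in Lyapunov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{pr}[thm]{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\init}{\mathrm{in}}

\begin{document}

\begin{abstract}
A graphical Lyapunov model consists of the equilibrium covariance
matrices of linear diffusions with a prescribed sparse drift. We
determine all rank constraints of these models. For every graph, with
or without cycles and hidden variables, the generic rank of a
covariance submatrix is a matching number in the trek graph. Thus a
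minor vanishes on the model only if each of its terms does. We also
show that hidden mediators remove all other polynomial constraints: if
there are $n$ observed variables and each edge of a directed graph is
subdivided $n-1$ times, the zero covariances generate the vanishing
ideal. Finally, we consider when two graphs impose the same rank
constraints. This is easy to decide for Lyapunov models, and we prove
that it is coNP-complete for linear structural equation models.
\end{abstract}

\maketitle


\section{Introduction}

A graphical continuous Lyapunov model treats each observation as a
snapshot of a dynamical system in equilibrium. The system is an
Ornstein--Uhlenbeck process, and a graph records which coordinates
enter the drift of which others. These models were introduced by Fitch
\cite{Fitch} and by Varando and Hansen \cite{VH}. They accommodate
feedback, and they suit experiments, such as those on single cells, in
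which a system can be measured only once.

For the older class of linear structural equation models, which
includes Gaussian Bayesian networks, the main tool for finding hidden
variables is the rank of a covariance submatrix. The tetrad
representation theorem \cite{SGS} says that a $2\times 2$ minor
vanishes when the relevant treks all pass through a choke point. The
trek separation theorem of Sullivant, Talaska, and Draisma \cite{STD}
extends this to submatrices of any size. Our main goal is to solve the
corresponding problem for Lyapunov models: to read the generic rank of
every covariance submatrix from the graph.

To our knowledge, the answer was known only for the submatrices that
express conditional independence. Boege, Drton, Hollering, Lumpp,
Misra, and Schkoda \cite{BDHLMS} proved that all conditional
independence statements of a Lyapunov model follow from marginal ones.
Their result does not decide whether tetrads or larger minors vanish,
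and these models do have many nonlinear constraints. Building on the
identifiability theorem of \cite{DHADH}, Am\'endola, Boege, Hollering,
and Misra \cite{ABHM} found equations for fully observed simple graphs.
They showed that Lyapunov models distinguish more directed acyclic
graphs than Bayesian networks do. For earlier work involving hidden
variables, see \cite{VH} on marginalization and \cite{GS} on
identifiability.

In Section \ref{sec:param} we define the models and write each
covariance as a sum over treks, with coefficients that are rational
functions of the decay rates. In Section \ref{sec:sep} we prove the
trek separation theorem for Lyapunov models (Theorem \ref{thm:main}).
It says that treks can be blocked only at their endpoints, so that
interior choke points have no effect on ranks. Deciding the vanishing
of a determinant from the irreducible factors of trek sums is a
technique from \cite[\S 4]{Sullivant}. Here the factors that matter
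occur in denominators, and the proof examines poles at unstable
parameter values.

Section \ref{sec:hidden} concerns polynomial constraints of arbitrary
form. We show that hidden vertices along the edges eliminate every
constraint except the zero covariances (Theorem \ref{thm:mediators}).
Both theorems also hold in discrete time. In Section \ref{sec:equiv}
we ask when two graphs have the same rank constraints. For Lyapunov
models our main theorem gives a simple test. For structural equation
models, Drton \cite{Drton} pointed out that no efficient test is known.
We show that none exists unless $\mathrm{P}=\mathrm{NP}$ (Theorem
\ref{thm:conp}).


\section{Parametrization and Shortest Treks}\label{sec:param}

Let $G$ be a mixed graph on a finite set $V$, with directed edges
$i\to j$ and bidirected edges $i\leftrightarrow j$ between distinct
vertices. Directed cycles are allowed. Fix a real number $c_i>0$ for
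each vertex. The \emph{drift matrix} $M$ has diagonal entries
$-\lambda_i$, an entry $m_{ji}$ in position $(j,i)$ for each edge
$i\to j$, and zeros elsewhere. The \emph{volatility matrix} $C$ has
diagonal entries $c_i$, entries $c_{ij}=c_{ji}$ for each edge
$i\leftrightarrow j$, and zeros elsewhere. We call the $m_{ji}$ and
$c_{ij}$ the \emph{edge parameters}. Every $\lambda_i$ is a free
parameter, in keeping with the usual convention that all self-loops are
present.

Suppose that $C$ is positive definite and that $M$ is stable, meaning
that its eigenvalues have negative real part. Then the diffusion
$dX=MX\,dt+C^{1/2}dW$ has a unique stationary distribution. It is
Gaussian, and its covariance matrix $\Sigma=(\sigma_{ij})$ is the unique
solution of
\begin{equation}\label{eq:lyap}
M\Sigma+\Sigma M^T+C=0.
\end{equation}
The \emph{Lyapunov model} of $G$ is the set of these matrices. For a
set $O\subseteq V$ of observed vertices, let
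$I_{G,O}\subseteq\rr[\sigma_{ij} : i,j\in O]$ be the ideal of
polynomials that vanish on the model. We write $I_G=I_{G,V}$.

By Cramer's rule, each $\sigma_{ij}$ is a rational function of the
parameters. The admissible parameters form a nonempty open set, so
$I_{G,O}$ is the ideal of algebraic relations among these rational
functions. We may therefore ignore stability when we study it.

\begin{defn}
A \emph{trek} $\tau$ from $i$ to $j$ is a pair of directed walks
\begin{equation}\label{eq:trek}
x_0\to x_1\to\cdots\to x_p=i,\qquad y_0\to y_1\to\cdots\to y_q=j,
\end{equation}
with $p,q\ge 0$, such that $x_0=y_0$ or $x_0\leftrightarrow y_0$. The
walks are its \emph{left} and \emph{right sides}. Its \emph{length}
$|\tau|$ is $p+q$ if $x_0=y_0$, and $p+q+1$ otherwise. Let $d(i,j)$ be
the least length of a trek from $i$ to $j$, or $\infty$ if there is
none. The \emph{trek graph} joins $i$ and $j$ when $d(i,j)<\infty$.
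\end{defn}

Note that $d$ is symmetric and that $d(i,j)=0$ exactly when $i=j$. In
particular, the trek graph has a loop at every vertex.

Let $m^\tau$ be the product of the edge parameters along $\tau$,
multiplied by $c_{x_0}$ if $x_0=y_0$. Put
$\ell_{uv}=\lambda_u+\lambda_v$ and
$$w_\tau=\sum_{\gamma}\ \prod_{(r,s)\in\gamma}\frac{1}{\ell_{x_ry_s}}.$$
Here $\gamma$ runs over the lattice paths from $(0,0)$ to $(p,q)$ with
steps $(1,0)$ and $(0,1)$. The product is over all points of $\gamma$,
including its ends. Let $\kk$ be the field of real rational functions
in the edge parameters.

\begin{prop}[Trek Rule]\label{prop:trek}
Multiply every edge parameter by an indeterminate $t$. Then, in
$\kk(\lambda)[[t]]$,
$$\sigma_{ij}=\sum_{\tau}t^{|\tau|}\,m^\tau w_\tau,$$
where $\tau$ runs over the treks from $i$ to $j$. In particular,
$\sigma_{ij}\in I_G$ if $d(i,j)=\infty$.
\end{prop}

Trek rules for \eqref{eq:lyap} are due to \cite{VH,BDHLMS,Hansen}. We
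include a proof because we need the coefficients in this rational form.

\begin{proof}
After the substitution, entry $(i,j)$ of \eqref{eq:lyap} reads
$$\ell_{ij}\sigma_{ij}=C_{ij}+t\sum_{k\to i}m_{ik}\sigma_{kj}
+t\sum_{k\to j}m_{jk}\sigma_{ik}.$$
This linear system is invertible at $t=0$, so it has a unique power
series solution. The treks with $p=q=0$ account for the term $C_{ij}$.
For any other trek, sort the lattice paths by their last step. This
gives $\ell_{ij}w_\tau=w_{\tau'}+w_{\tau''}$, where $\tau'$ and $\tau''$
omit the last edge of the left and right side, respectively. A term is
absent if that side has no edge. Hence the stated series solves the
system.
\end{proof}

From now on a \emph{pair} is an unordered pair $e=\{i,j\}$ with
$d(e)=d(i,j)<\infty$. We allow $i=j$, and then call the pair
\emph{diagonal}. By Proposition \ref{prop:trek},
\begin{equation}\label{eq:lead}
\sigma_e=t^{d(e)}\phi_e+O(t^{d(e)+1}),\qquad
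\phi_e=\sum_{|\tau|=d(e)}m^\tau w_\tau .
\end{equation}
Let $D(e)$ be the set of all linear forms $\ell_{x_ry_s}$ that come from
shortest treks between $i$ and $j$. These are the denominators in the
formula for $\phi_e$.

\begin{lemma}\label{lem:short}
Let $e=\{i,j\}$ be a pair.
\begin{enumerate}
\item The vertices $x_0,\ldots,x_p,y_0,\ldots,y_q$ of a shortest trek
from $i$ to $j$ are distinct, except that $x_0$ may equal $y_0$.
\item The monomials $m^\tau$ of the shortest treks from $i$ to $j$ are
linearly independent over $\rr$.
\item If $\ell_{uv}\in D(e)$, then $\{u,v\}=e$ or $d(u,v)<d(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a side repeats a vertex, we can delete a closed walk from it. If
$x_r=y_s$ with $(r,s)\ne(0,0)$, we can start both sides at that vertex.
Either change shortens the trek, which proves (1). So a shortest trek
is a simple path from $i$ to $j$, and it is determined by its set of
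edges. This proves (2). For (3), stop the two sides at $x_r$ and
$y_s$. The resulting trek is shorter unless $(r,s)=(p,q)$.
\end{proof}

\begin{ex}\label{ex:star}
Let $G$ have the edges $0\to i$ for $i=1,\ldots,4$, and put
$u_i=m_{i0}/\ell_{0i}$. Two distinct leaves are joined by a single
trek, so
$$\sigma_{ij}=\sigma_{00}u_iu_j\left(1+\frac{2\lambda_0}{\ell_{ij}}\right),
\qquad \sigma_{00}=\frac{c_0}{2\lambda_0}.$$
The vertex $0$ is a choke point, and the tetrads on the leaves vanish in
the Bayesian network of $G$. In the Lyapunov model, however,
$$\sigma_{13}\sigma_{24}-\sigma_{14}\sigma_{23}
=c_0\sigma_{00}u_1u_2u_3u_4\,
\frac{(2\lambda_0+\ell_{12}+\ell_{34})(\lambda_1-\lambda_2)(\lambda_3-\lambda_4)}
{\ell_{13}\ell_{14}\ell_{23}\ell_{24}}.$$
One can see without expanding that this is nonzero: of the four
entries, only $\sigma_{13}$ has a pole along $\ell_{13}=0$. \qed
\end{ex}


\section{Trek Separation Theorem}\label{sec:sep}

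Let $A,B\subseteq V$, not necessarily disjoint, and let $\Sigma_{A,B}$
be the submatrix with rows $A$ and columns $B$. Its \emph{generic rank}
is the largest rank that it attains on the model. A \emph{trek
matching} of size $k$ from $A$ to $B$ consists of distinct
$a_1,\ldots,a_k\in A$ and distinct $b_1,\ldots,b_k\in B$ such that
$d(a_r,b_r)<\infty$ for all $r$.

\begin{thm}[Trek Separation for Lyapunov Models]\label{thm:main}
For every mixed graph $G$ and all $A,B\subseteq V$, the following
numbers are equal:
\begin{enumerate}
\item the generic rank of $\Sigma_{A,B}$ in the Lyapunov model of $G$;
\item the largest size of a trek matching from $A$ to $B$;
\item the least value of $\#A_0+\#B_0$ over all $A_0\subseteq A$ and
$B_0\subseteq B$ such that there is no trek from $A\setminus A_0$ to
$B\setminus B_0$.
\end{enumerate}
\end{thm}

The theorem covers hidden variables, since $A$ and $B$ may be taken
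inside any set $O$. It holds for each fixed choice of the $c_i$, and
hence also when they are allowed to vary.

The proof extends the observation at the end of Example \ref{ex:star}.
In general many entries share a pole, and restricting to one hyperplane
can make other poles collide. We control this with three lemmas. The
first shows that a residue of the lattice path sum factors completely.

\begin{lemma}\label{lem:residue}
Let $\alpha_0,\ldots,\alpha_p,\beta_0,\ldots,\beta_q$ be indeterminates,
and let
$$w=\sum_\gamma\prod_{(r,s)\in\gamma}(\alpha_r+\beta_s)^{-1},$$
summed over the lattice paths from $(0,0)$ to $(p,q)$. Fix
$0\le h\le q$. Then $w=R/(\alpha_p+\beta_h)+R'$, where $R$ and $R'$ are
polynomials in the $(\alpha_r+\beta_s)^{-1}$ with $(r,s)\ne(p,h)$. On
the hyperplane $\alpha_p+\beta_h=0$ we have
$$R=\prod_{r<p}\frac1{\alpha_r+\beta_h}\ \prod_{s\ne h}\frac1{\alpha_p+\beta_s}.$$
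\end{lemma}

\begin{proof}
Define $R$ by the paths that contain $(p,h)$, and $R'$ by the others. A
path through $(p,h)$ has only one way to continue to $(p,q)$, and this
contributes the factors with $s>h$. So we may assume that $h=q$.

Let $w(r,s)$ be the corresponding sum over paths ending at $(r,s)$, and
set $w(r,s)=0$ if $r<0$ or $s<0$. Then
\begin{equation}\label{eq:rec}
(\alpha_r+\beta_s)w(r,s)-w(r-1,s)-w(r,s-1)=
\begin{cases}1&\text{if }r=s=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $0\le r\le p$ and $0\le s\le q$ put
$$a_r=\prod_{r\le r'<p}(\alpha_{r'}-\alpha_p)^{-1},\qquad
b_s=\prod_{s\le s'<q}(\beta_{s'}-\beta_q)^{-1},$$
and put $a_{p+1}=b_{q+1}=0$. Thus $a_{r+1}=(\alpha_r-\alpha_p)a_r$ and
$b_{s+1}=(\beta_s-\beta_q)b_s$. Multiply \eqref{eq:rec} by $a_rb_s$ and
sum over all $(r,s)$. The coefficient of $w(r,s)$ in the result is
$$(\alpha_r+\beta_s)a_rb_s-a_{r+1}b_s-a_rb_{s+1}=(\alpha_p+\beta_q)a_rb_s.$$
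Therefore
$$(\alpha_p+\beta_q)\sum_{r,s}a_rb_s\,w(r,s)=a_0b_0.$$
The term with $(r,s)=(p,q)$ on the left is $R$. Every other term
vanishes on the hyperplane $\alpha_p+\beta_q=0$. On that hyperplane
$a_0b_0$ is the asserted product.
\end{proof}

Let $L\subseteq\kk^V$ be a subspace of the $\lambda$-space that is
defined by real linear forms. If no form in $D(e)$ vanishes identically
on $L$, then $\phi_e$ restricts to a rational function $\phi_e|_L$.
Call a form $g\in D(e)$ \emph{terminal for $e$} if it equals
$\ell_{x_py_h}$ for some shortest trek \eqref{eq:trek} between the two
elements of $e$, taken in either order, and some $h$. For instance,
$\ell_{ij}$ is terminal for $\{i,j\}$.

\begin{lemma}\label{lem:pole}
Suppose that no form in $D(e)$ vanishes identically on $L$. Let $g$ be
terminal for $e$, and let $L'=L\cap\{g=0\}$. If $g$ is the only form in
$D(e)$ that vanishes identically on $L'$, then $\phi_e|_L$ has a pole
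along the hyperplane $L'$.
\end{lemma}

\begin{proof}
Write $g=\ell_{x_py_h}$ for a shortest trek $\tau$. By Lemma
\ref{lem:short}(1), no other lattice point of $\tau$ gives the form $g$.
Substitute $\alpha_r=\lambda_{x_r}$ and $\beta_s=\lambda_{y_s}$ in Lemma
\ref{lem:residue}. Then $R$ and $R'$ are defined at a general point of
$L'$, and the product formula shows that $R$ is nonzero there. So
$w_\tau|_L$ has a pole along $L'$. The functions $w_\tau$ do not
involve the edge parameters. By Lemma \ref{lem:short}(2), this pole
cannot cancel against those of the other treks in \eqref{eq:lead}.
\end{proof}

Now fix $O\subseteq V$, and list the pairs contained in $O$ as
$e_1,\ldots,e_N$, with $d(e_1)\le\cdots\le d(e_N)$. The diagonal pairs
come first. Give the variable $\sigma_{e_k}$ the weight $d(e_k)$. For
a nonzero $f\in\rr[\sigma_{e_1},\ldots,\sigma_{e_N}]$, let $f_0$ be the
sum of its terms of least weight. Let $\init(f)$ be the leading
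monomial of $f_0$ in the lexicographic order with
$\sigma_{e_N}\succ\cdots\succ\sigma_{e_1}$.

\begin{lemma}\label{lem:peel}
Let $f\ne0$, and let $J$ be the set of $k$ such that $\sigma_{e_k}$
divides $\init(f)$. Suppose that there are linearly independent forms
$g_k$, $k\in J$, with $g_k$ terminal for $e_k$, that satisfy the
following condition for every $k=1,\ldots,N$.
\begin{itemize}
\item[$(*)$] If $\ell\in D(e_k)$ lies in the span of
$\{g_r : r\in J,\ r\ge k\}$, then $k\in J$ and $\ell=g_k$.
\end{itemize}
Then $f\notin I_{G,O}$.
\end{lemma}

\begin{proof}
By \eqref{eq:lead}, it suffices to show that $f_0(\phi)\ne0$. Let $L_k$
be the common zero set of the $g_r$ with $r\in J$ and $r>k$, so that
$$L_0\subseteq L_1\subseteq\cdots\subseteq L_N=\kk^V.$$
By $(*)$ and linear independence, no form in $D(e_k)$ vanishes
identically on $L_k$. Hence $\phi_{e_1},\ldots,\phi_{e_k}$ all restrict
to $L_k$. If $k\in J$, then $(*)$ and Lemma \ref{lem:pole} show that
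$\phi_{e_k}|_{L_k}$ has a pole along $L_{k-1}$.

We prove the following claim by induction on $k$. If
$F\in\rr[\sigma_{e_1},\ldots,\sigma_{e_k}]$ is nonzero, and its
lexicographic leading monomial involves only variables indexed by $J$,
then $F(\phi)|_{L_k}\ne0$. For $k=0$, the polynomial $F$ is a nonzero
constant. For $k>0$, write
$$F=F_a\sigma_{e_k}^a+F_{a-1}\sigma_{e_k}^{a-1}+\cdots+F_0,$$
where the $F_b$ involve only earlier variables and $F_a\ne0$. Each
$F_b(\phi)$ restricts to $L_{k-1}$, and $F_a(\phi)|_{L_{k-1}}\ne0$ by
induction. This settles the case $a=0$. If $a>0$, then $k\in J$. The
first summand of $F(\phi)|_{L_k}$ then has a pole of strictly higher
order along $L_{k-1}$ than the others, so the sum is nonzero. Taking
$k=N$ and $F=f_0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equality of (2) and (3) is K\"onig's theorem. Since $\sigma_{ab}$
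vanishes when $d(a,b)=\infty$, the number in (1) is at most the number
in (2). For the reverse inequality, pass to the rows and columns of a
largest trek matching. Thus we assume that there is a bijection
$\pi:A\to B$ of finite cost $\sum_{a\in A}d(a,\pi(a))$. Let $f$ be
obtained from $\det\Sigma_{A,B}$ by setting $\sigma_{ab}=0$ whenever
$d(a,b)=\infty$. We must show that $f\notin I_G$.

Draw a bijection $\pi$ by means of the arrows $a\mapsto\pi(a)$. It
decomposes into fixed points, cycles inside $A\cap B$, and paths from
$A\setminus B$ to $B\setminus A$ whose interior vertices lie in
$A\cap B$. A bijection of least cost has no cycle of length at least
two, because such a cycle could be replaced by fixed points. Each path
must be directed away from its end in $A\setminus B$. So a bijection of
least cost is determined by its monomial $\prod_a\sigma_{a\pi(a)}$, and
these monomials do not cancel in $f$. It follows that $f\ne0$, and that
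$\init(f)$ is the monomial of some bijection $\pi$ of least cost.

We apply Lemma \ref{lem:peel} with $O=V$, taking $g_k=\ell_{ij}$ for
$k\in J$ and $e_k=\{i,j\}$. The pairs indexed by $J$ form a vertex
disjoint union of paths and loops, so these forms are linearly
independent. The forms on the edges of a path span the linear forms
that are supported on the path and whose coefficients have alternating
sum zero along it.

To verify $(*)$, suppose that $\ell_{uv}\in D(e_k)$ lies in the span of
the $g_r$ with $r\ge k$. If $e_k$ is diagonal, then $e_k=\{u,u\}$ and
$\ell_{uv}=2\lambda_u$. By the description of the span, $u$ must carry
a loop. Hence $k\in J$ and $\ell_{uv}=g_k$.

If $e_k$ is not diagonal, then the pairs $e_r$ with $r\in J$ and
$r\ge k$ form disjoint paths without loops. So $u$ and $v$ are joined
by a path $P$ consisting of an odd number of these pairs. By Lemma
\ref{lem:short}(3), every edge $e_r$ of $P$ satisfies
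$$0<d(u,v)\le d(e_k)\le d(e_r).$$
Suppose that $P$ has at least three edges, and that $\pi$ traverses it
from $u$ to $v$. Sending $u$ directly to $v$ and fixing the interior
vertices of $P$ would give a cheaper bijection. Thus $P$ is a single
edge $e_r=\{u,v\}$. The inequalities now give $d(u,v)=d(e_k)$, and
Lemma \ref{lem:short}(3) gives $\{u,v\}=e_k$. Again $k\in J$ and
$\ell_{uv}=g_k$. This proves $(*)$, and hence the theorem.
\end{proof}

For $2\times2$ minors we obtain the Lyapunov counterpart of the tetrad
representation theorem.

\begin{cor}
Let $i\ne k$ and $j\ne l$. The tetrad
$\sigma_{ij}\sigma_{kl}-\sigma_{il}\sigma_{kj}$ lies in $I_G$ if and
only if each of its two terms contains a covariance between vertices
that are not joined by a trek.
\end{cor}

For almost principal minors we recover the characterization of
conditional independence, proved for directed graphs in \cite{BDHLMS}.

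\begin{cor}
Let $a\ne b$ and $S\subseteq V\setminus\{a,b\}$. Then $X_a$ and $X_b$
are conditionally independent given $X_S$ throughout the model if and
only if the trek graph has no path from $a$ to $b$ with all interior
vertices in $S$.
\end{cor}

\begin{proof}
The independence statement is equivalent to
$\det\Sigma_{\{a\}\cup S,\{b\}\cup S}=0$. Following a trek matching of
size $\#S+1$ from $a$ produces such a path. Conversely, such a path
extends to a trek matching of that size by fixing the rest of $S$.
\end{proof}


\section{Hidden Mediators}\label{sec:hidden}

Theorem \ref{thm:main} leaves room for constraints that are not minors
of $\Sigma$. For example, the model of $1\to2\to3$ has five parameters
and lies in a space of dimension six, although its trek graph is
complete. Such constraints distinguish $1\to2\to3$ from $3\to2\to1$
\cite{ABHM}. In this section we ask which of them remain valid if an
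edge may stand for a chain of unmeasured intermediate variables.

Let $G$ be a directed graph. To \emph{subdivide} an edge $i\to j$ a
total of $s$ times is to replace it by a path
$i\to h_1\to\cdots\to h_s\to j$ through new vertices. We call the new
vertices \emph{mediators}. They are hidden, and each has its own rate
$\lambda_h$ and an arbitrary fixed $c_h>0$. In a Gaussian Bayesian
network, subdivision does not change the observed model, because the
noise of the mediators can be absorbed into that of $j$. Lyapunov
models behave differently.

\begin{thm}[Hidden Mediator Theorem]\label{thm:mediators}
Let $G$ be a directed graph, possibly with cycles, and let $O$ be a set
of $n$ of its vertices. Let $G'$ be obtained by subdividing every edge
of $G$ at least $n-1$ times. Then
$$I_{G',O}=\langle\,\sigma_{ij} : i,j\in O\text{ are not joined by a
trek in }G\,\rangle.$$
\end{thm}

\begin{proof}
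Subdivision does not change which vertices of $O$ are joined by a trek.
So we must show that no nonzero
$f\in\rr[\sigma_{e_1},\ldots,\sigma_{e_N}]$ lies in $I_{G',O}$, where the
$e_k$ are the pairs in $O$, ordered by distance in $G'$. We choose a
terminal form $g_k$ for every $k$, and then apply Lemma \ref{lem:peel}
to those with $k\in J$.

If $e_k=\{i,i\}$, let $g_k=2\lambda_i$. Otherwise write
$e_k=\{i_k,j_k\}$, in such a way that some shortest trek from $i_k$ to
$j_k$ has at least one edge on its right side. The common source of the
two sides is either $i_k$ or, by Lemma \ref{lem:short}(1), a vertex with
two children. It is therefore not a mediator, and the right side ends
with an entire subdivided edge into $j_k$. Choose a mediator $h_k$ on
that edge, and let
$$g_k=\lambda_{i_k}+\lambda_{h_k}.$$
At most $n-1$ nondiagonal pairs contain a given vertex, so we can choose
the $h_k$ to be distinct. The forms $g_k$ are then terminal and
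linearly independent.

Suppose that $\ell\in D(e_k)$ and that $\ell=\sum a_rg_r$, where the sum
is over $r\in J$ with $r\ge k$. If $e_k$ is diagonal, then $D(e_k)$
consists of $g_k$ alone, and linear independence forces $k\in J$.

If $e_k$ is not diagonal, then neither is any $e_r$ in the sum. Each
$a_r$ is the coefficient of $\lambda_{h_r}$ in $\ell$, and so is a
nonnegative integer. Adding all coefficients gives $\sum a_r=1$. Thus
$\ell=g_r$ for a single $r\ge k$ in $J$. This means that some shortest
trek for $e_k$ has $i_r$ on one side and $h_r$ on the other. The side
containing $h_r$ ends in $O$, so it must continue through $j_r$. Hence
$\ell_{i_rj_r}\in D(e_k)$. Since $d(e_r)\ge d(e_k)$, Lemma
\ref{lem:short}(3) gives $r=k$. This proves $(*)$.
\end{proof}

Consequently, if arbitrary hidden mediators are allowed, polynomial
constraints can reveal nothing beyond the trek graph on the observed
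vertices. The contrast with Bayesian networks is clearest for rooted
trees, whose trek graphs are complete.

\begin{cor}
Let $T$ be a tree directed away from its root, and let $O$ be its set of
$n$ leaves. No minor of $\Sigma_{O,O}$ vanishes on the Lyapunov model
of $T$. If every edge is subdivided at least $n-1$ times, then no
nonzero polynomial in $\Sigma_{O,O}$ vanishes on the model.
\end{cor}

\begin{ex}
The number of subdivisions in Theorem \ref{thm:mediators} has the right
order of growth. Take a star directed toward its $n$ observed leaves,
and subdivide each edge $s$ times. The trek graph is complete, and the
model has $2n(s+1)+1$ parameters. If $s+1<n/4$, this is less than
$\binom{n+1}{2}$, so the ideal is not zero. \qed
\end{ex}

The same results hold for the \emph{discrete Lyapunov model}
\cite{RLKOLCR}, which describes the stationary covariance of a vector
autoregression. Here $\Sigma=\Phi\Sigma\Phi^T+C$, where $\Phi$ has
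spectral radius less than one. The off-diagonal entries of $\Phi$ are
restricted like those of $M$, and we take all its diagonal entries to be
free.

\begin{cor}
Theorems \ref{thm:main} and \ref{thm:mediators} hold for the discrete
Lyapunov model.
\end{cor}

\begin{proof}
The expansion $\Sigma=\sum_{k\ge0}\Phi^kC(\Phi^T)^k$ shows that
$\sigma_{ij}=0$ when $d(i,j)=\infty$. If $M$ is stable, then
$\Phi=I+\varepsilon M$ has spectral radius less than one for small
$\varepsilon>0$. Let $\Sigma_\varepsilon$ be the resulting covariance
matrix. Then $S=\varepsilon\Sigma_\varepsilon$ satisfies
$$MS+SM^T+\varepsilon MSM^T+C=0,$$
so it converges to the solution of \eqref{eq:lyap} as
$\varepsilon\to0$. Hence, if a polynomial vanishes on the discrete
model, its homogeneous part of highest degree vanishes on the continuous
model. Apply this to minors for Theorem \ref{thm:main}, and to
polynomials in $\sigma_{e_1},\ldots,\sigma_{e_N}$ for Theorem
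\ref{thm:mediators}.
\end{proof}

Our results do not describe the constraints that remain when there are
few hidden variables. The first case is the following.

\begin{pr}
Find generators of $I_{G,O}$ when $G$ is a star directed away from a
hidden center and $O$ is its set of leaves.
\end{pr}


\section{Rank Equivalence}\label{sec:equiv}

Two graphs with a common set $O$ of observed vertices are \emph{rank
equivalent} if they give the same generic rank to $\Sigma_{A,B}$ for all
$A,B\subseteq O$. These are the graphs that no collection of rank tests
can tell apart. For Lyapunov models, Theorem \ref{thm:main} shows that
the $1\times1$ submatrices determine all the other ranks.

\begin{cor}
Two mixed graphs are rank equivalent as Lyapunov models if and only if
their trek graphs induce the same graph on $O$. This can be decided in
polynomial time.
\end{cor}

We now turn to the same question for linear structural equation models.
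The model of an acyclic mixed graph $G$ consists of the matrices
$$\Sigma=(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1},$$
where $\Lambda$ is supported on the directed edges, and $\Omega$ is
positive definite with off-diagonal support on the bidirected edges.
Write $\rho_G(A,B)$ for the generic rank of $\Sigma_{A,B}$ in this
model. A pair $(C_A,C_B)$ of vertex sets \emph{$t$-separates} $A$ from
$B$ if every trek from $A$ to $B$ meets $C_A$ on its left side or $C_B$
on its right side.

\begin{thm}[\cite{STD}]\label{thm:std}
The number $\rho_G(A,B)$ is the least value of $\#C_A+\#C_B$ over all
pairs $(C_A,C_B)$ that $t$-separate $A$ from $B$.
\end{thm}

For this reason, rank equivalence of structural equation models is also
called trek separation equivalence \cite{Drton}. We show that it is
hard to decide, even when all vertices are observed. A hardness result
of the same kind, for Markov equivalence of local independence graphs,
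is due to Mogensen \cite{Mogensen}.

\begin{thm}\label{thm:conp}
It is coNP-complete to decide whether two acyclic mixed graphs $G$ and
$G^+$ on the same vertex set satisfy $\rho_G=\rho_{G^+}$. This holds
even if $G^+$ is obtained from $G$ by adding one bidirected edge and
neither graph has a directed path with two edges.
\end{thm}

\begin{proof}
The problem lies in coNP, because for given $A$ and $B$ the minimum in
Theorem \ref{thm:std} is computed by a maximum flow.

For hardness we reduce from the clique problem \cite{Karp}. Let
$H=(U,E)$ be a simple undirected graph, let $2\le r\le\#U$, and put
$k=\binom r2$. Take new vertices $p$ and $q$, and new sets $P$ and $Q$
with $\#P=k$ and $\#Q=r$. The graph $G$ has vertex set
$\{p,q\}\cup P\cup Q\cup U\cup E$. Its directed edges are $x\to p$ for
each $x\in P$, and $u\to e$ for each endpoint $u$ of each $e\in E$. Any
two distinct vertices are joined by a bidirected edge, except that there
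are none between $\{p\}\cup Q$ and $\{q\}\cup E$. Let $G^+$ be $G$
together with the edge $p\leftrightarrow q$. We claim that
$\rho_G\ne\rho_{G^+}$ if and only if $H$ has a clique of size $r$.

Suppose that $K$ is such a clique, with edge set $E(K)$. Put
$$A=\{p\}\cup Q\cup P,\qquad B=\{q\}\cup K\cup E(K).$$
In $G$, the pair $(P,K)$ $t$-separates $A$ from $B$. Indeed, a trek
that avoids it would be a single bidirected edge from $\{p\}\cup Q$ to
$\{q\}\cup E$. So $\rho_G(A,B)\le k+r$. In $G^+$, bidirected edges
match $p$ with $q$, $Q$ with $K$, and $P$ with $E(K)$. So
$\rho_{G^+}(A,B)=k+r+1$.

Conversely, suppose that the ranks differ for some $A$ and $B$. Adding
an edge cannot decrease the rank. So there is a pair $(C_A,C_B)$ that
$t$-separates $A$ from $B$ in $G$ and satisfies
\begin{equation}\label{eq:gap}
\#C_A+\#C_B<\rho_{G^+}(A,B)\le\min(\#A,\#B).
\end{equation}
Let $S$ be the set of vertices that have a directed path to $A$,
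possibly of length zero, containing no vertex of $C_A$. Define $T$ in
the same way from $B$ and $C_B$. Then $A\subseteq S\cup C_A$ and
$B\subseteq T\cup C_B$, so \eqref{eq:gap} gives
\begin{equation}\label{eq:sizes}
\#C_B<\#S,\qquad \#C_A<\#T.
\end{equation}

Since $(C_A,C_B)$ separates in $G$, the sets $S$ and $T$ are disjoint,
and $G$ has no bidirected edge between them. By \eqref{eq:gap}, this
pair does not separate in $G^+$. So, after exchanging $A$ and $B$ if
necessary, we have $p\in S$ and $q\in T$. This forces
$$S\subseteq\{p\}\cup Q,\qquad T\subseteq\{q\}\cup E.$$
Every parent of a vertex in $S$ lies in $S\cup C_A$, so
$P\subseteq C_A$. By \eqref{eq:sizes}, the set $T$ therefore contains at
least $k$ elements of $E$. Their endpoints are their parents in $G$ and
do not lie in $T$, so they lie in $C_B$. By \eqref{eq:sizes} again,
$\#C_B\le r$. Thus $H$ has $\binom r2$ edges on at most $r$ vertices,
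and these form a clique of size $r$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{ABHM} C.~Am\'endola, T.~Boege, B.~Hollering, and P.~Misra.
Structural identifiability of graphical continuous Lyapunov models.
arXiv:2510.04985, 2025.

\bibitem{BDHLMS} T.~Boege, M.~Drton, B.~Hollering, S.~Lumpp, P.~Misra,
and D.~Schkoda. Conditional independence in stationary diffusions.
\emph{Stochastic Process. Appl.} (2025). arXiv:2408.00583.

\bibitem{DHADH} P.~Dettling, R.~Homs, C.~Am\'endola, M.~Drton, and
N.~R.~Hansen. Identifiability in continuous Lyapunov models.
\emph{SIAM J. Matrix Anal. Appl.} \textbf{44} (2023), 1799--1821.

\bibitem{Drton} M.~Drton. Algebraic problems in structural equation
modeling. In \emph{The 50th Anniversary of Gr\"obner Bases}, Adv. Stud.
Pure Math. \textbf{77}, 2018, 35--86. arXiv:1612.05994.

\bibitem{Fitch} K.~Fitch. Learning directed graphical models from
Gaussian data. arXiv:1906.08050, 2019.

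\bibitem{GS} A.~L.~Garcez Vicente and S.~Salehkaleybar. Identifiability
from stationary covariance in linear SDEs with reciprocal interactions
and latent variables. arXiv:2610.31310, 2026.

\bibitem{Hansen} N.~R.~Hansen. A trek rule for the Lyapunov equation.
\emph{Algebr. Stat.} \textbf{16} (2025), 95--112.

\bibitem{Karp} R.~M.~Karp. Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.

\bibitem{Mogensen} S.~W.~Mogensen. Weak equivalence of local
independence graphs. arXiv:2302.12541, 2023.

\bibitem{RLKOLCR} C.~O.~Recke, S.~Lumpp, N.~Kushnerchuk, J.~Oldekop,
J.~Li, J.~I.~Coons, and E.~Robeva. Identifiability in graphical discrete
Lyapunov models. arXiv:2601.21818, 2026.

\bibitem{SGS} P.~Spirtes, C.~Glymour, and R.~Scheines.
\emph{Causation, Prediction, and Search}. Second edition, MIT Press,
2000.

\bibitem{Sullivant} S.~Sullivant. Algebraic geometry of Gaussian
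Bayesian networks. \emph{Adv. in Appl. Math.} \textbf{40} (2008),
482--513.

\bibitem{STD} S.~Sullivant, K.~Talaska, and J.~Draisma. Trek separation
for Gaussian graphical models. \emph{Ann. Statist.} \textbf{38} (2010),
1665--1685.

\bibitem{VH} G.~Varando and N.~R.~Hansen. Graphical continuous Lyapunov
models. In \emph{Proceedings of the 36th Conference on Uncertainty in
Artificial Intelligence}, 2020. arXiv:2005.10483.

\end{thebibliography}

\end{document}
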